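\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title[Critical pairs at the distance width]{A short proof of the structure theorem for the distance width of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Why do three geodesics suffice to realize the min-max width of the distance function on a Riemannian two-sphere? Montezuma and Ribeiro proved that, in the absence of stable closed geodesics, this width is the lowest positive critical value of the distance, and that every critical pair at this level is joined by two or three simultaneously stationary minimizing geodesics. We give a short, self-contained proof of their theorem. The sweepouts come from a single finite-dimensional minimization, and the number three comes from the fact that the complement of a line in $\mathbb{R}^4$ is simply connected.
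\end{abstract}

\maketitle

\section{Introduction}

Grove and Shiohama \cite{GS} showed how to do critical point theory for a Riemannian distance function, even though it is not smooth. Ambrozio, Montezuma, and Santos \cite{AMS} carried this idea to pairs of points of an embedded circle, and obtained a min-max invariant that extends the width of convex plane curves. Montezuma and Ribeiro \cite{MR} introduced the corresponding invariant of two-spheres. It has since been used to characterize the round metric among Zoll metrics \cite{AMM}, and has been studied in connection with diastolic inequalities \cite{MR2}.

The main theorem of \cite{MR} describes the pairs of points that realize this invariant. The purpose of this article is to simplify its proof. We first recall the setting.

\subsection{The width and its critical pairs}

Let $\Sigma$ be a smooth two-sphere embedded in a complete Riemannian manifold $(M,g)$, where $\Sigma=M$ is allowed. We write $d$ for the distance of $M$, regarded as a function on $\Sigma\times\Sigma$, and $\mathcal{P}_\Sigma$ for the quotient of $\Sigma\times \Sigma$ by the exchange of the two factors.

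\begin{defi}
A sweepout is a continuous map $\phi=(\phi_1,\phi_2):\Sigma\to\Sigma\times\Sigma$ such that $p\mapsto\{\phi_1(p),\phi_2(p)\}$ is homotopic in $\mathcal{P}_\Sigma$ to $p\mapsto\{x_0,p\}$, for some (equivalently, every) $x_0\in\Sigma$. The width of $\Sigma$ is
$$
W_d(\Sigma)=\inf_{\phi}\,\max_{p\in\Sigma}\, d(\phi(p)),
$$
where $\phi$ runs over all sweepouts.
\end{defi}

Let $\gamma:[0,\ell]\to M$ be a unit speed minimizing geodesic from $x\in\Sigma$ to $y\in\Sigma$, with $x\neq y$. Its \textit{conormal} is the vector
$$
\nu_\gamma=(-\gamma'(0)^T,\gamma'(\ell)^T)\in T_x\Sigma\times T_y\Sigma,
$$
where $T$ denotes orthogonal projection to $T\Sigma$.

\begin{defi}
A pair $\{x,y\}$ is regular if $x\neq y$ and some $z\in T_x\Sigma\times T_y\Sigma$ satisfies $\langle\nu_\gamma,z\rangle<0$ for all minimizing geodesics $\gamma$ from $x$ to $y$. Otherwise the pair is critical, and $d(x,y)$ is a critical value. Distinct minimizing geodesics $\gamma_1,\ldots,\gamma_k$ from $x$ to $y$ are simultaneously stationary if $\sum_i c_i\nu_{\gamma_i}=0$ for some positive numbers $c_i$ with sum one.
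\end{defi}

The basic existence result is the following. We include a proof, so that nothing below depends on \cite{MR}.

\begin{thm}[{\cite[Theorem 1.7]{MR}}]\label{thm-minmax}
The width $W_d(\Sigma)$ is a positive critical value of $d$. Some pair at this distance is joined by a simultaneously stationary set of at most five minimizing geodesics.
\end{thm}

\subsection{Spheres without stable closed geodesics}

Suppose now that $\Sigma=M=(S^2,g)$, and let $K$ be the Gauss curvature. A non-constant closed geodesic $\sigma$ is \textit{stable} if
$$
\mathcal{Q}(f)=\int_\sigma \left((f')^2-Kf^2\right)ds\geq 0
$$
for every smooth function $f$ along $\sigma$. Iterates of an unstable geodesic are unstable, so it makes no difference in what follows whether iterates are counted as closed geodesics. The theorem that concerns us is this one.

\begin{thm}[{\cite[Theorem 1.8]{MR}}]\label{thm-main}
Suppose that $(S^2,g)$ has no stable closed geodesic. Then $W_d(S^2,g)$ is the smallest positive critical value of $d$. Moreover, every critical pair $\{x,y\}$ with $d(x,y)=W_d(S^2,g)$ is joined by a simultaneously stationary set of two or three minimizing geodesics.
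\end{thm}

The examples in Sections 3.2 and 3.3 of \cite{MR} show that three geodesics may be needed, and that the hypothesis cannot be dropped. We deduce Theorem \ref{thm-main} from a more precise statement, in which the number of geodesics plays no role.

\begin{thm}\label{thm-rank}
Suppose that $(S^2,g)$ has no stable closed geodesic, and let $\gamma_1,\ldots,\gamma_k$ be simultaneously stationary minimizing geodesics of length $\ell>0$. Then:
\begin{enumerate}
\item[(I)] $W_d(S^2,g)\leq \ell$;
\item[(II)] $W_d(S^2,g)<\ell$ if the conormals $\nu_{\gamma_i}$ span a space of dimension at least three.
\end{enumerate}
\end{thm}

At the level of the width the conormals therefore lie in a plane, and Carath\'eodory's theorem selects at most three of them.

\subsection{Comparison with earlier work}

The only earlier proof of Theorem \ref{thm-main} that we know is the one in \cite{MR}. We take from it the plan of cutting the sphere along the $\gamma_i$ into convex disks, contracting the boundary of each disk, and pairing the points of each loop with its base point. The contraction of loops inside convex domains is an older technique; see Croke \cite{Cro}. The rest of the argument changes in two ways.

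First, \cite{MR} excludes minimal stationary sets of four and five geodesics separately. It finds a proper subset whose angles at both endpoints are at most $\pi$, and then deforms the associated sweepout by a flow. For four geodesics, the subset is supplied by a lemma on pairs of quadrilaterals \cite[Lemma 1.9]{MR}, whose proof is a long computation involving trigonometric inequalities and the roots of a cubic. We need none of these steps. We keep all the geodesics and refill one small disk of the sweepout so that it misses a subspace of codimension at least three. This kind of general position argument is familiar from the Morse theory of min-type functions \cite{GR}. The closest instance we know is due to Herzog and Wilhelm \cite{HW}, who use it at isolated critical points of the distance to a compact set. We do not use their theorem, and our critical pairs need not be isolated.

Second, the contractions in \cite{MR} require the iterated Birkhoff process, a further minimization to exclude its limit geodesics, a degree computation, and a separate construction when two of the $\gamma_i$ form a closed geodesic. Here one minimization, over a component of a space of broken geodesics as in \cite[\S 16]{Mil}, covers all cases. The homotopy class of the resulting map is correct simply because disks are contractible.

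\subsection*{Organization:}
Section \ref{sect-basic} collects the general facts on sweepouts and critical pairs, and proves Theorem \ref{thm-minmax}. Section \ref{sect-main} contains the contraction lemma and the proofs of Theorems \ref{thm-rank} and \ref{thm-main}.

\section{Sweepouts and critical pairs}\label{sect-basic}

The arguments of this section are standard. They are condensed versions of those in \cite[Section 2]{MR}, which build on \cite{GS} and \cite{AMS}.

\subsection{First variation and stationary geodesics}\label{subsect-first}

Let $\gamma$ be a minimizing geodesic of length $\ell>0$ from $x$ to $y$. For small $\eta>0$, the function
$$
(x',y')\mapsto d(x',\gamma(\eta))+(\ell-2\eta)+d(\gamma(\ell-\eta),y')
$$
is smooth near $(x,y)$ and bounds $d$ from above. At $(x,y)$ it has value $\ell$ and gradient $\nu_\gamma$. Hence, with $\exp$ denoting the exponential map of $\Sigma\times\Sigma$,
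\begin{equation}\label{eq-first}
d(\exp_{(x,y)}z)\leq \ell+\langle\nu_\gamma,z\rangle+O(|z|^2)\quad\text{as } z\to 0.
\end{equation}

Limits of minimizing geodesics are minimizing, so the conormals at $(x,y)$ form a compact set. By the separation theorem, $\{x,y\}$ is regular exactly when the convex hull of this set misses the origin. Thus \textit{a pair of distinct points is critical if and only if it is joined by a simultaneously stationary set of geodesics}. Carath\'eodory's theorem states that a point in the convex hull of a subset of $\mathbb{R}^m$ is a convex combination of at most $m+1$ points of the subset. So five geodesics always suffice.

\subsection{Proof of Theorem \ref{thm-minmax}}

Write $W=W_d(\Sigma)$. We first check that $W>0$. Identify $\Sigma$ with $\mathbb{CP}^1$, the projective space of linear forms in two complex variables. Multiplication of forms is a map $\mu:\Sigma\times\Sigma\to\mathbb{CP}^2$ that factors through $\mathcal{P}_\Sigma$ and embeds each factor as a projective line. So $\mu\circ\phi$ represents $\deg\phi_1+\deg\phi_2$ times the class of a line in $H_2(\mathbb{CP}^2)$, and every sweepout satisfies
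$$
\deg\phi_1+\deg\phi_2=1.
$$
In particular, $\phi_1$ and $\phi_2$ are not homotopic. Viewing $\Sigma$ as a round sphere, we see that they take antipodal values at some point. Hence $W\geq\min_p d(p,-p)>0$.

Suppose that all pairs in the compact set $\{d=W\}$ are regular. At each of them, choose $z$ with $\langle\nu_\gamma,z\rangle<-1$ for all minimizing $\gamma$, and extend $z$ to a smooth vector field. The inequality persists at nearby pairs, again because limits of minimizing geodesics are minimizing. A partition of unity then gives a smooth vector field $Y$ on $\Sigma\times\Sigma$ and $\varepsilon\in(0,W)$ such that $\langle\nu_\gamma,Y\rangle<-1$ for all minimizing $\gamma$ with endpoints in the band $\{|d-W|\leq\varepsilon\}$.

Along a flow line of $Y$ the function $d$ is Lipschitz. By \eqref{eq-first}, its derivative is at most $-1$ at almost every time spent in the band. So the flow at time $2\varepsilon$ maps $\{d<W+\varepsilon\}$ into $\{d\leq W-\varepsilon\}$. Applying it to a sweepout with maximum less than $W+\varepsilon$ contradicts the definition of $W$. Therefore $W$ is a critical value, and the last assertion follows from Section \ref{subsect-first}. \qed

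\section{The width of spheres without stable closed geodesics}\label{sect-main}

Throughout this section, $\Sigma=M=(S^2,g)$ has no stable closed geodesic.

\subsection{Contracting loops in a convex disk}

By a \textit{convex disk} we mean a closed disk $\Omega\subset M$ bounded by a simple closed broken geodesic whose interior angles are at most $\pi$. In normal coordinates at $p\in\Omega$, it coincides near $p$ with a closed convex cone $C_p\subset T_pM$. Thus $\Omega$ meets a small strongly convex ball about $p$ in the whole ball, in a half-ball, or in an intersection of two half-balls. Half-balls are convex, since a geodesic of the ball cannot leave a diameter and return to it. By compactness, there is $\delta>0$, smaller than the injectivity radius of $M$, such that the minimizing segment between any two points of $\Omega$ at distance less than $\delta$ lies in $\Omega$.

\begin{lemm}\label{lemm-contract}
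Let $\Omega$ be a convex disk. Every piecewise smooth loop $c$ in $\Omega$ of length less than $L$ is freely homotopic to a constant through loops in $\Omega$ of length less than $L$.
\end{lemm}

\begin{proof}
Parametrize $c$ on $\mathbb{R}/\mathbb{Z}$ with constant speed, and fix $N\geq 3$ with $L/\sqrt N<\delta$. For $p=(p_j)_{j\in\mathbb{Z}/N}\in\Omega^N$, set
$$
E(p)=N\sum_j d(p_j,p_{j+1})^2 .
$$
If $E(p)<L^2$, then consecutive vertices are at distance less than $\delta$. They span a broken geodesic loop $c_p$ in $\Omega$, with $c_p(j/N)=p_j$, which depends continuously on $p$. This loop has energy $\int_0^1|c_p'|^2=E(p)$, and so has length less than $L$. Conversely, a loop $\alpha$ in $\Omega$ has an inscribed polygon $[\alpha]=(\alpha(j/N))_j$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq-inscribed}
E([\alpha])\leq\int_0^1|\alpha'|^2 .
\end{equation}
In particular, $E([c])<L^2$. Replacing a growing initial piece of each arc $c|_{[j/N,(j+1)/N]}$ by its chord deforms $c$ to $c_{[c]}$ in $\Omega$, through loops no longer than $c$.

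Let $V$ be the component of $\{E<L^2\}$ that contains $[c]$. Since $\Omega^N$ is compact and locally path connected, $V$ is open and path connected, and $V\cap\{E\leq E([c])\}$ is compact. So $E|_V$ attains its minimum at some $q$, which is a local minimum of $E$ on $\Omega^N$. A path in $V$ from $[c]$ to $q$ continues the homotopy up to the loop $\sigma=c_q$. It remains to show that $\sigma$ is constant.

\textbf{Claim:} $\sigma$ is a geodesic.

Let $a$ and $b$ be the outgoing and incoming velocities of $\sigma$ at $q_j$. Both $a$ and $-b$ belong to the convex cone $C_{q_j}$, hence so does $a-b$. We may therefore move $q_j$ inside $\Omega$ with initial velocity $a-b$. This changes $E$ at the rate $-2|a-b|^2$, so $a=b$, which proves the claim.

Suppose that $\sigma$ is not constant. If it passes through a point $\xi\in\partial\Omega$, then $C_\xi$ contains the line spanned by $\sigma'$. In that case $\xi$ is not a corner, and $\sigma$ follows $\partial\Omega$ near $\xi$. By connectedness, $\sigma$ either lies in the interior of $\Omega$ or runs along $\partial\Omega$ all the time. Let $n$ be a unit normal field along $\sigma$, pointing into $\Omega$ in the second case.

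By hypothesis, $\mathcal{Q}(f)<0$ for some $f$. For small $\eta>0$, the positive function $u=\sqrt{f^2+\eta}$ satisfies $|u'|\leq|f'|$ and
$$
\mathcal{Q}(u)\leq\mathcal{Q}(f)-\eta\int_\sigma K\,ds<0.
$$
Since $u>0$, the loops $\sigma_t=\exp_\sigma(t\,u\,n)$ lie in $\Omega$ for small $t\geq0$. At $t=0$, their energy has value $E(q)$, first derivative zero, and second derivative $2\operatorname{length}(\sigma)\,\mathcal{Q}(u)<0$. By \eqref{eq-inscribed}, $E([\sigma_t])<E(q)$ for small $t>0$. As $[\sigma_t]\to q$, this contradicts the local minimality of $q$.
\end{proof}

\begin{cor}\label{cor-fill}
Let $\Omega$ be a convex disk, let $T\subset\Omega$ be a closed disk with piecewise smooth boundary of length less than $2r$, and let $x\in\partial T$. Then the map $p\mapsto(x,p)$ on $\partial T$ extends to a continuous map $\phi:T\to\Omega\times\Omega$ with $d\circ\phi<r$.
\end{cor}

\begin{proof}
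Lemma \ref{lemm-contract} gives a homotopy $c_s$, $0\leq s\leq 1$, of loops in $\Omega$ of length less than $2r$, where $c_0$ is constant and $c_1$ parametrizes $\partial T$ with $c_1(0)=x$. Identify $T$ with the unit disk so that $c_1(t)$ corresponds to $e^{2\pi it}$, and set $\phi(se^{2\pi it})=(c_s(0),c_s(t))$. Two points on a loop of length less than $2r$ are at distance less than $r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-rank}}

Let the $\gamma_i$ run from $x$ to $y$. Put $v_i=\gamma_i'(0)$, $w_i=-\gamma_i'(\ell)$, and $\nu_i=\nu_{\gamma_i}=-(v_i,w_i)$. There are numbers $c_i>0$ with
\begin{equation}\label{eq-balance}
\sum_i c_iv_i=0\quad\text{and}\quad\sum_i c_iw_i=0.
\end{equation}
In particular, $k\geq2$. Being minimizing, the $\gamma_i$ are simple and meet only at $x$ and $y$. After a cyclic labeling, they cut $M$ into $k$ closed disks $\Omega_i$ with $\partial\Omega_i=\gamma_i\cup\gamma_{i+1}$. An angle of $\Omega_i$ larger than $\pi$ would put all the $v_j$, or all the $w_j$, in an open half-plane, contrary to \eqref{eq-balance}. So each $\Omega_i$ is a convex disk.

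Let $\phi^0(p)=(x,p)$ be the standard sweepout based at $x$. We use the following criterion twice.

\begin{itemize}
\item[$(\ast)$] Divide $M$ into finitely many closed disks. Suppose that a continuous map $\phi:M\to M\times M$ agrees with $\phi^0$ on their boundaries, and that $\phi$ and $\phi^0$ send each disk into a common contractible set. Then $\phi$ is a sweepout.
\end{itemize}
Indeed, the two maps are homotopic on each disk relative to its boundary.

\begin{proof}[Proof of (I)]
Given $r>\ell$, define $\phi$ on each $\Omega_i$ by Corollary \ref{cor-fill} with $T=\Omega=\Omega_i$. Both $\phi$ and $\phi^0$ send $\Omega_i$ into the contractible set $\Omega_i\times\Omega_i$. By $(\ast)$, $\phi$ is a sweepout, and $d\circ\phi<r$. Hence $W_d(S^2,g)\leq\ell$.
\end{proof}

\begin{proof}[Proof of (II)]
Here $k\geq3$. The $w_j$ cannot all lie in a closed half-plane: by \eqref{eq-balance} they would lie on its boundary line, which contains only two unit vectors. So their convex hull $P\subset T_yM$ is a polygon with the origin in its interior, and its sides $[w_i,w_{i+1}]$ have length less than $2$.

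Fix $\rho>0$ smaller than $\ell$ and than the injectivity radius. For $0<\varepsilon<\rho$, let $D=\exp_y(\varepsilon P)$. In the ball $B_\rho(y)$, the $\gamma_j$ are the radial segments with directions $w_j$. Thus $M$ is divided into $D$ and the disks $T_i=\overline{\Omega_i\setminus D}$, each of which is $\Omega_i$ with its corner at $y$ cut off. For small $\varepsilon$,
$$
\operatorname{length}(\partial T_i)=2(\ell-\varepsilon)+\varepsilon|w_i-w_{i+1}|+o(\varepsilon)<2\ell .
$$
Corollary \ref{cor-fill}, with $r=\ell$, defines $\phi:T_i\to\Omega_i\times\Omega_i$ such that $\phi=\phi^0$ on $\partial T_i$ and $d\circ\phi<\ell$.

It remains to define $\phi$ on $D$. Let $Z$ be the orthogonal complement of the $\nu_j$ in $T_xM\times T_yM\cong\mathbb{R}^4$. By hypothesis $\dim Z\leq1$, so $\mathbb{R}^4\setminus Z$ is simply connected. The loop $w\in\partial P\mapsto(0,w)$ misses $Z$, because the $w_j$ span $T_yM$ and $0\notin\partial P$. It therefore extends to a continuous map
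$$
\beta:P\to(T_xM\times T_yM)\setminus Z,
$$
which we choose independently of $\varepsilon$. For $z\notin Z$, the numbers $\langle\nu_j,z\rangle$ are not all zero and satisfy $\sum_jc_j\langle\nu_j,z\rangle=0$, so one of them is negative. By compactness, there is $\theta>0$ with $\min_j\langle\nu_j,\beta(w)\rangle\leq-\theta$ for all $w\in P$. Define
$$
\phi(\exp_y(\varepsilon w))=\exp_{(x,y)}(\varepsilon\beta(w)),\qquad w\in P.
$$
This agrees with $\phi^0$ on $\partial D$. Applying \eqref{eq-first} to each of $\gamma_1,\ldots,\gamma_k$ gives, for small $\varepsilon$,
$$
\max_D\, d\circ\phi\leq\ell-\theta\varepsilon+O(\varepsilon^2)<\ell.
$$
Also for small $\varepsilon$, both $\phi$ and $\phi^0$ send $D$ into the contractible set $B_\rho(x)\times B_\rho(y)$. By $(\ast)$, $\phi$ is a sweepout. Since $d\circ\phi<\ell$ on the compact surface $M$, we conclude that $W_d(S^2,g)<\ell$.
\end{proof}

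\subsection{Proof of Theorem \ref{thm-main}}

By Theorem \ref{thm-minmax}, the width is a positive critical value. Let $\{x,y\}$ be any critical pair with $x\neq y$. By Section \ref{subsect-first}, it is joined by a simultaneously stationary set of geodesics, and part (I) of Theorem \ref{thm-rank} gives $W_d(S^2,g)\leq d(x,y)$. So the width is the smallest positive critical value.

If $d(x,y)=W_d(S^2,g)$, then part (II) shows that the conormals of this set lie in a two-dimensional linear subspace. By Carath\'eodory's theorem in that plane, the origin is a convex combination, with positive coefficients, of at most three of them. At least two are involved, because conormals are nonzero when $\Sigma=M$. The corresponding two or three geodesics are simultaneously stationary. \qed

\end{document}
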